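# Newton polygons and cyclic vectors: a short proof of Oort's theorems

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $G_0$ be a $p$-divisible group in characteristic $p$ with $a(G_0)\le 1$. Oort [18] proved that, in suitable coordinates, the Newton polygon strata in its deformation space are linear subspaces, and that every polygon below that of $G_0$ occurs. He proved the same in the principally polarized case. From this he derived Grothendieck's conjecture for $a\le 1$, a conjecture by Koblitz, and a new proof of a conjecture by Manin. We give a shorter proof of these results, for every prime $p$ and every $p$-rank.

The proof in [18] has three parts. A theorem of Chai reduces the problem to groups of local-local type. Frobenius is then put in a normal form. Finally the Newton polygon is read off from a relation of Cayley-Hamilton type. Most of the work is in the polarized case, where the normal form has to be attained on a *symplectic* basis; that basis is found by $p$-adic approximation, with a double induction [18, (2.3)]. The notes of Chai and Oort [2, §5] use the same method. The shortest treatment we know is that of Yu [21, §§4–5], who builds the symplectic basis, in a more general setting, by a shorter approximation process.

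We need neither the symplectic normal form nor the reduction to the local-local case. We compute Newton polygons once, on the *unpolarized* deformation space, starting from a cyclic vector of the whole Dieudonné module (Section 2). A symmetric polygon is determined by its left half. So the polarized theorem follows as soon as the coordinates belonging to the left half restrict to coordinates on the polarized deformation space. This is a question about tangent spaces, hence about linear algebra modulo $p$. It comes down to the fact that a symmetric, strictly triangular matrix is zero (Section 3). The conjectures are deduced in Sections 5 and 6.

The idea of reading the polygon from one relation, and the arrangement of the coordinates in the plane, are Oort's. The argument by restriction is, as far as we know, new. No result of [18] is used. The strata theorems rest only on the Dieudonné-Manin classification and the general deformation theory recalled in Section 1.

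## 1. Notation and standard facts

We fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$. We write $\sigma$ for Frobenius on Witt vectors, $v$ for the valuation with $v(p)=1$, and $[t]$ for a Teichmüller lift.

(1.1) *Dieudonné modules.* Let $G_0$ be a $p$-divisible group over $k$ of dimension $d$ and height $h=d+c$, and let $M$ be its covariant Dieudonné module. It is free of rank $h$ over $W=W(k)$, and $FV=VF=p$. There are semilinear bijections
$$F:M/VM\to FM/pM,\qquad V:M/FM\to VM/pM$$
between spaces of dimension $d$ and $c$ respectively. We have $a(G_0)=\dim_k M/(FM+VM)$. If $cd=0$ there is only one Newton polygon and there are no nontrivial deformations, so we assume $c,d>0$.

A principal quasi-polarization $\lambda_0$ gives a perfect alternating pairing on $M$ with $\langle Fm,m'\rangle=\langle m,Vm'\rangle^\sigma$. In that case $c=d=:g$, and $FM/pM$ and $VM/pM$ are Lagrangian subspaces of $M/pM$.

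(1.2) *Newton polygons.* A Newton polygon is the graph of a convex piecewise linear function $\beta$ from $(0,0)$ to $(h,c)$, with slopes in $[0,1]$ and integral vertices. In particular
$$\max(0,x-d)\le\beta(x)\le\min(x,c).$$
The polygon $\mathcal N(G)$ is formed by the slopes of $F$ on the Dieudonné module of $G$ over an algebraic closure. As in [18], $\gamma\prec\beta$ means that $\gamma(x)\ge\beta(x)$ for all $x$.

For $c=d=g$, a polygon $\xi$ is *symmetric* if $\xi(2g-x)=\xi(x)+g-x$. The polygon of a quasi-polarized group is symmetric.

(1.3) *Deformations.* Let $X_0,\dots,X_{d-1},Y_0,\dots,Y_{c-1}$ be any basis of $M$ with all $Y_j\in VM$. The universal deformation $\mathcal G$ of $G_0$ in characteristic $p$ lives over
$$\mathcal D=\mathrm{Def}(G_0)=\operatorname{Spec}k[[\,t_{ij}\mid 0\le i<d,\ 0\le j<c\,]],$$
and the coordinates can be chosen with the following two properties.

(a) Let $s$ be a geometric point of $\mathcal D$, with values in an algebraically closed field $K\supset k$. The Dieudonné module of $\mathcal G_s$ is $W(K)\otimes_W M$, with the operators
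$$F_s=uF,\quad V_s=Vu^{-1},\qquad\text{where}\quad uX_i=X_i,\quad uY_j=Y_j+\sum_i[t_{ij}(s)]X_i .$$

(b) Grothendieck-Messing theory [16] identifies the tangent space of $\mathcal D$ with $\mathrm{Hom}_k(VM/pM,\,M/VM)$. Up to sign, the tangent vector with coordinates $(\tau_{ij})$ is the map $\theta:Y_j\mapsto\sum_i\tau_{ij}X_i$.

For formal groups this is the usual universal display; see [17] and [23, §2.2]. For arbitrary $G_0$ and any $p$, the same formulas define a Dieudonné display, and hence a deformation, by [22] or [13, Theorem A]. Its fibers are as in (a) because the display of a $p$-divisible group commutes with base change [12, Proposition 2.1]. Over $k[\varepsilon]$ we have $\sigma[\varepsilon]=0$, so the deformation only moves the Hodge filtration, by $u^{-1}$. With [13, Theorem B] this gives (b), and (b) implies universality.

(1.4) *Polarized deformations.* Let $\lambda_0$ be a principal quasi-polarization. Then $\mathcal D^\lambda=\mathrm{Def}(G_0,\lambda_0)$ is a closed subscheme of $\mathcal D$ of dimension $g(g+1)/2$. Its tangent space consists of the $\theta$ that keep the Hodge filtration isotropic, that is, those for which the form $\langle\theta y,y'\rangle$ on $VM/pM$ is symmetric. See [16] and [2, §2].

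If the basis in (1.3) happens to be symplectic, $\mathcal D^\lambda$ is given by $t_{ij}=t_{ji}$. Indeed, on that locus $u$ preserves the pairing, so $\lambda_0$ lifts [11], and the locus is formally smooth with the same tangent space as $\mathcal D^\lambda$. These equations are used only for the example in Section 4.

## 2. Cyclic vectors

(2.1) *Definition.* We call $e\in M$ *cyclic* if $e,Fe,\dots,F^{d-1}e$ give a basis of $M/VM$ and $e,Ve,\dots,V^{c-1}e$ give a basis of $M/FM$. By (1.1), the second condition says that $Ve,\dots,V^ce$ give a basis of $VM/pM$.

(2.2) LEMMA. *If $a(G_0)\le1$, then $M$ has a cyclic vector.*

*Proof.* We claim that $M/VM$ has only finitely many $F$-stable subspaces. Write $M/VM=U'\oplus U''$, with $F$ nilpotent on $U'$ and bijective on $U''$. Every stable subspace splits accordingly. The cokernel of $F$ has dimension $a(G_0)\le 1$, so the only stable subspaces of $U'$ are the $F^nU'$. A stable subspace of $U''$ is spanned by vectors fixed by $F$, and there are finitely many of these. This proves the claim.

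The same holds for $V$ on $M/FM$. Since $k$ is infinite, some element of $M/pM$ lies outside the inverse images of all the proper stable subspaces of these two quotients. Any lift of it is cyclic. □

The next lemma is classical ([15, Chapter II], [3, Chapter IV]). We include its short proof.

(2.3) LEMMA. *Let $(N,F)$ be an isocrystal of dimension $h$ over an algebraically closed field, with Newton polygon $\nu$. Suppose that the vectors $F^nf$, $n\in\mathbb Z$, span $N$, and that*
$$F^hf=\sum_{x=1}^h b_xF^{h-x}f .$$
*Then $v(b_x)\ge\nu(x)$, with equality if $\nu$ has a vertex at $x$.*

*Proof.* The span of $f,\dots,F^{h-1}f$ is stable under $F$, hence under $F^{-1}$. So these vectors form a basis.

Adjoin to the scalars a suitable root of $p$, fixed by $\sigma$. By Dieudonné-Manin, $N$ then has a basis on which $F$ is diagonal with entries $p^{\lambda_1},\dots,p^{\lambda_h}$, where the $\lambda_i$ are the slopes. If a vector has $i$-th coordinate $w$, put $\alpha_i=p^{\lambda_i}w^\sigma/w$, or $\alpha_i=p^{\lambda_i}$ if $w=0$. Applying $F-\alpha_i$ kills that coordinate, and coordinates which were zero stay zero. After $h$ such steps,
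$$(F-\alpha_h)\cdots(F-\alpha_1)f=0,\qquad v(\alpha_i)=\lambda_i .$$
Expanding, we find that $b_x$ is a sum with one term of valuation $\sum_{i\in I}\lambda_i$ for each $x$-element subset $I\subset\{1,\dots,h\}$. The least of these valuations is $\nu(x)$. At a vertex it is attained by exactly one $I$. □

(2.4) *The basis attached to a cyclic vector.* Let $e$ be cyclic. By (1.1), the list
$$V^ce,\ \dots,\ Ve,\ e,\ Fe,\ \dots,\ F^de$$
becomes a basis of $M$ when either its first or its last member is removed. Hence there is a relation
$$F^de=\sum_{i=0}^{d-1}q_iF^ie+\sum_{j=1}^{c}V^jr_je,\qquad q_i,r_j\in W,\quad r_c\in W^\times .$$
Put
$$X_i=F^ie\quad(0\le i<d),\qquad Y_j=\sum_{m=1}^{c-j}V^mr_{j+m}e\quad(0\le j\le c),$$
so that $Y_c=0$. As $r_c$ is a unit, $Y_0,\dots,Y_{c-1}$ have the same span as $Ve,\dots,V^ce$. We therefore have a basis as in (1.3), and with it coordinates $t_{ij}$ on $\mathcal D$.

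We rename them by $z_{d-i+j,\,j}=t_{ij}$. The new indices run through
$$\Diamond=\{(x,y)\in\mathbb Z^2\mid 0\le y<c,\ \ y<x\le y+d\}.$$
Put $z_{x,y}=0$ for $(x,y)\notin\Diamond$, and let $z_x$ be the Witt vector $(z_{x,0},z_{x,1},\dots)$.

(2.5) PROPOSITION. *There are constants $b_1,\dots,b_h\in W(k)$ such that, for every geometric point $s$ of $\mathcal D$, the polygon $\nu_s=\mathcal N(\mathcal G_s)$ satisfies*
$$v\big(b_x+z_x(s)\big)\ \ge\ \nu_s(x)\qquad(1\le x\le h),$$
*with equality if $\nu_s$ has a vertex at $x$.*

*Proof.* We write $t_{ij}$ for $t_{ij}(s)$. By construction $FX_{d-1}=\sum q_iX_i+Y_0$ and $Y_j=V(r_{j+1}e+Y_{j+1})$. Now $u$ fixes the $X_i$, while $F_s=uF$ and $V=V_su$. Hence $F_s^ie=X_i$ for $0\le i<d$, and
$$F_s^de=\sum_iq_iF_s^ie+uY_0,\qquad uY_j=\sum_i[t_{ij}]F_s^ie+V_s\big(r_{j+1}e+uY_{j+1}\big).$$
Substitute the second formula into the first, for $j=0,\dots,c-1$ in turn. This gives
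$$F_s^de=\sum_iq_iF_s^ie+\sum_{j}V_s^jr_je+\sum_{i,j}V_s^j[t_{ij}]F_s^ie .$$
So the deformation just adds the last sum to the relation in (2.4).

Invert $p$, so that $V_s=pF_s^{-1}$. We have
$$V_s^j[t]F_s^i=p^j[t^{p^{-j}}]F_s^{i-j},\qquad \sum_yp^y[w_y^{p^{-y}}]=(w_0,w_1,\dots).$$
Collecting equal powers of $F_s$, we obtain
$$F_s^de=\sum_{x=1}^h\big(b_x+z_x(s)\big)F_s^{d-x}e,$$
where the $b_x\in W(k)$ depend only on the $q_i$ and $r_j$.

The span of the $F_s^ne$, $n\in\mathbb Z$, contains all $uX_i=X_i$. By descending induction on $j$ it contains all $uY_j$. It is therefore the whole isocrystal, and (2.3) applies to $f=F_s^{-c}e$. □

(2.6) *Remark.* For a local-local group, the basis (2.4) gives Oort's unpolarized normal form, and (2.5) corresponds to [18, (2.6)–(2.8)]; see also [1]. The description of such a module by one relation in $F$ and $V$ is well known; see for instance [14]. In the form above, the computation needs no nilpotence of $F$ or $V$. It also needs no information on the $b_x$ beyond what (2.5) says at the closed point.

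## 3. The strata

In this section $a(G_0)\le1$ and $\gamma=\mathcal N(G_0)$.

(3.1) For a Newton polygon $\beta$ put
$$\Diamond(\beta)=\{(x,y)\in\Diamond\mid y\ge\beta(x)\}.$$
By (1.2), these are all the lattice points on or above $\beta$ with $y<x$ and $y<c$. Let $V_\beta\subset\mathcal D$ be the set of points where $\nu_s\prec\beta$. We shall see that it is closed, and we give it the reduced structure.

(3.2) THEOREM (Oort [18, (3.2)]). *Suppose $a(G_0)\le1$. There are coordinates $z_{x,y}$, $(x,y)\in\Diamond$, on $\mathrm{Def}(G_0)$ such that, for every $\beta\succ\gamma$, the stratum $V_\beta$ is the linear subspace*
$$z_{x,y}=0\quad\text{for all }(x,y)\in\Diamond\setminus\Diamond(\beta).$$
*In particular $\dim V_\beta=\#\Diamond(\beta)$. The generic fiber over $V_\beta$ has Newton polygon $\beta$. For $\beta,\delta\succ\gamma$, the conditions $\beta\prec\delta$, $\Diamond(\beta)\subset\Diamond(\delta)$ and $V_\beta\subset V_\delta$ are equivalent.*

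*Proof.* Take the coordinates attached to any cyclic vector. At the closed point, (2.5) gives $v(b_x)\ge\gamma(x)\ge\beta(x)$. Hence, for each $x$ and each $s$,
$$v\big(b_x+z_x(s)\big)\ge\beta(x)\iff z_{x,y}(s)=0\ \text{ for all }y<\beta(x).\tag{A}$$
If $\nu_s\ge\beta$, the left side holds for all $x$ by (2.5). Conversely, if it holds for all $x$, then $\nu_s\ge\beta$ at the vertices of $\nu_s$, and so everywhere because $\beta$ is convex. This gives the equations of $V_\beta$.

Next, the Witt components of $-b_x$ lie in $k$. So (2.5) also gives
$$z_{x,y}(s)\notin k\ \Longrightarrow\ v\big(b_x+z_x(s)\big)\le y\ \Longrightarrow\ \nu_s(x)\le y.\tag{B}$$
Let $(x,y)$ be a vertex of $\beta$ other than the end points. The slopes to its left are less than $1$ and those to its right are positive. So $y<x$ and $y<c$, that is, $(x,y)\in\Diamond(\beta)$. If $s$ lies over the generic point of $V_\beta$, then $z_{x,y}(s)\notin k$. By (B), $\nu_s\le\beta$ at all vertices of $\beta$, and so everywhere because $\nu_s$ is convex. Thus $\nu_s=\beta$.

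Finally, $\beta\prec\delta$ implies $\Diamond(\beta)\subset\Diamond(\delta)$, which implies $V_\beta\subset V_\delta$. The last inclusion, applied to the generic point of $V_\beta$, gives $\beta\prec\delta$. □

(3.3) Now let $\lambda_0$ be a principal quasi-polarization on $G_0$. For a symmetric polygon $\xi$ put
$$\triangle=\{(x,y)\in\mathbb Z^2\mid 0\le y<x\le g\},\qquad\triangle(\xi)=\{(x,y)\in\triangle\mid y\ge\xi(x)\}.$$
Thus $\triangle$ is the left half of $\Diamond$. Its $g(g+1)/2$ points correspond to the $t_{ij}$ with $i\ge j$. Let $W_\xi$ be the locus in $\mathcal D^\lambda$ where $\nu_s\prec\xi$, with its reduced structure. We write $\equiv$ for congruence modulo $p$.

We first correct a cyclic vector by an element of $VM$. A correction of this kind is the opening step of the approximations in [18, (2.3)] and [21, §4]. Here one correction is enough.

(3.4) LEMMA. *There is a cyclic vector $e$ with $\langle F^ie,V^me\rangle\equiv0$ for all $i,m\ge0$ such that $i+m<g$.*

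*Proof.* Let $f$ be cyclic. The pairing puts $M/VM$ and $VM/pM$ in duality. So for $n=0,1$ we can choose $w_n\in VM$ with
$$\langle f,w_n\rangle\equiv n,\qquad\langle F^if,\,f+w_n\rangle\equiv0\quad(0<i<g).$$
Then $\langle f+w_0,f+w_1\rangle\equiv1$. Since $FM/pM$ is isotropic, one of the two vectors $f+w_n$ lies outside $FM$. Call it $e$.

For $i>0$ we have $F^ie\equiv F^if$. Hence $\langle F^ie,e\rangle\equiv0$ for $0\le i<g$. Moreover $Fe,\dots,F^ge$ span the Lagrangian $FM/pM$, which does not contain $e$. Hence $\langle F^ge,e\rangle\not\equiv0$. The identity
$$\langle F^ie,V^me\rangle^{\sigma^m}=\langle F^{i+m}e,e\rangle$$
now shows that $\langle F^ie,V^me\rangle$ vanishes modulo $p$ for $i+m<g$ and is a unit for $i+m=g$. So the matrix of these pairings, for $0\le i<g$ and $1\le m\le g$, is invertible. It follows that these $F^ie$ and $V^me$ give bases of $M/VM$ and $VM/pM$, and $e$ is cyclic. □

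(3.5) PROPOSITION. *For $e$ as in (3.4), the functions $z_{x,y}$ with $(x,y)\in\triangle$ restrict to a coordinate system on $\mathcal D^\lambda$.*

*Proof.* The vector $Y_l$ is a combination of the $V^me$ with $m\le g-l$. So (3.4) gives
$$\langle X_i,Y_l\rangle\equiv0\qquad\text{for }i<l.$$
Let $\theta$ be a tangent vector to $\mathcal D^\lambda$ on which the given functions vanish. By (1.3)(b), $\theta Y_j$ is a combination of the $X_i$ with $i<j$. Therefore $\langle\theta Y_j,Y_l\rangle=0$ for $j\le l$. But this matrix is symmetric by (1.4). So it is zero, and $\theta=0$.

Thus the map $k[[z_{x,y}\mid(x,y)\in\triangle]]\to\mathcal O(\mathcal D^\lambda)$ is surjective on cotangent spaces, and hence surjective. Its source is a domain, and both rings have dimension $g(g+1)/2$. So it is an isomorphism. □

(3.6) THEOREM (Oort [18, (3.4)]). *Let $(G_0,\lambda_0)$ be principally quasi-polarized, with $a(G_0)\le1$. There are coordinates $z_{x,y}$, $(x,y)\in\triangle$, on $\mathrm{Def}(G_0,\lambda_0)$ such that, for every symmetric $\xi\succ\gamma$, the stratum $W_\xi$ is the linear subspace*
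$$z_{x,y}=0\quad\text{for all }(x,y)\in\triangle\setminus\triangle(\xi).$$
*In particular $\dim W_\xi=\#\triangle(\xi)$. The generic fiber over $W_\xi$ has Newton polygon $\xi$. For symmetric $\xi,\delta\succ\gamma$, the conditions $\xi\prec\delta$, $\triangle(\xi)\subset\triangle(\delta)$ and $W_\xi\subset W_\delta$ are equivalent.*

*Proof.* Take the coordinates (3.5), and let $s$ be a geometric point of $\mathcal D^\lambda\subset\mathcal D$. Both $\nu_s$ and $\xi$ are symmetric. So $x\mapsto2g-x$ preserves the function $\nu_s-\xi$, and permutes the abscissae of the vertices of each polygon.

The stated equations hold on $W_\xi\subset V_\xi$ by (3.2). Conversely, suppose they hold at $s$. By (A) and (2.5), $\nu_s\ge\xi$ at the vertices of $\nu_s$ with $x\le g$. By symmetry this holds at all its vertices, and so $s\in W_\xi$.

The vertices of $\xi$ with $0<x\le g$ lie in $\triangle(\xi)$. For $s$ over the generic point of $W_\xi$, (B) gives $\nu_s\le\xi$ at these vertices. By symmetry this holds at all vertices of $\xi$, and so $\nu_s=\xi$. The equivalences follow as in (3.2). □

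(3.7) COROLLARY. *Let $(A_0,\lambda_0)$ be a principally polarized abelian variety over $k$ with $a(A_0)\le1$. Then (3.6) holds for $\mathrm{Def}(A_0,\lambda_0)$. For each symmetric $\xi\succ\mathcal N(A_0)$, the generic fiber over $W_\xi$ is a principally polarized abelian variety with Newton polygon $\xi$.*

*Proof.* By the Serre-Tate theorem [9, §1], deforming $(A_0,\lambda_0)$ is equivalent to deforming its quasi-polarized $p$-divisible group. The universal formal abelian scheme is polarized. So it comes from an abelian scheme over $\mathcal D^\lambda$, by Grothendieck's algebraization theorem (EGA III, 5.4.5). □

## 4. A starting point

To realize all polygons in a single family, we need a group with $a=1$ whose polygon is a straight line. In the polarized case we deform a power of an elliptic curve by a nilpotent matrix; compare [17] and [5] for this device.

(4.1) LEMMA. (1) *For all $c,d>0$ there is a $p$-divisible group over $k$ of dimension $d$ and height $c+d$, with $a=1$, whose Newton polygon is a straight line.*

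(2) *For every $g>0$ there is a principally polarized supersingular abelian variety of dimension $g$ with $a=1$, over some algebraically closed field of characteristic $p$.*

*Proof.* (1) Take the Dieudonné module with one generator $e$ and the relation $F^de=V^ce$. It has $a=1$, and $F^he=p^ce$. Apply (2.3).

(2) Let $E$ be a supersingular elliptic curve over $k$. Its Dieudonné module has a basis $f,Ff$ with $Vf=-Ff$. The unit $\langle f,Ff\rangle$ is fixed by $\sigma$, by (1.1). Give $E^g$ the product polarization. In its Dieudonné module $M$, let $\Lambda$ be the $W(\mathbb F_{p^2})$-span of the $g$ copies of $f$. Then $V=-F$ on $\Lambda$, both $\Lambda$ and $F\Lambda$ are isotropic, and $\langle m,Fm'\rangle$ is a unimodular hermitian form on $\Lambda$.

Unimodular hermitian forms over $W(\mathbb F_{p^2})$ are classified by their rank [7, §7]. So $\Lambda$ has a basis $X_0,\dots,X_{g-1}$ with $\langle X_i,FX_j\rangle=\delta_{i+j,\,g-1}$. Together with $Y_j=FX_{g-1-j}\in VM$, this gives a symplectic basis of $M$.

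Put $t_{ij}=t$ if $i+j=g$, and $t_{ij}=0$ otherwise. By (1.4), and algebraization as in (3.7), this defines a principally polarized abelian scheme over $k[[t]]$. At its geometric generic point $s$ we have, with $X_g=0$,
$$F_sX_i=FX_i+[t]X_{i+1},\qquad F_s(FX_i)=-pX_i .$$
The spans of $\{X_l,FX_l\mid l\ge i\}$ form an $F_s$-stable filtration whose graded pieces have slope $1/2$. So the fiber is supersingular. Modulo the image of $V_s$, which is the image of $V$, the map $F_s$ sends $X_i$ to $tX_{i+1}$. It has rank $g-1$, so $a=1$. □

## 5. The conjectures of Manin and Koblitz

Manin [15] asked whether every symmetric polygon comes from an abelian variety. This was first answered by means of Honda-Tate theory [20]; the proof by deformation is due to Oort. The question about chains was raised by Koblitz [10].

(5.1) THEOREM. (1) *Every symmetric Newton polygon is the polygon of a principally polarized abelian variety in characteristic $p$ with $a\le 1$.*

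(2) *Let $\xi_1\prec\dots\prec\xi_n$ be symmetric polygons. There is a principally polarized abelian scheme whose base has points $s_1,\dots,s_n$, each a specialization of the next, such that the fiber at $s_i$ has polygon $\xi_i$.*

(3) *The same holds for $p$-divisible groups and arbitrary chains of Newton polygons.*

*Proof.* The polygon of the abelian variety in (4.1)(2) lies on or above every symmetric polygon of height $2g$. Apply (3.7) to this variety, and let $s_i$ be the generic point of $W_{\xi_i}$. This proves (2). It also proves (1), since the $a$-number is upper semicontinuous. For (3), use (4.1)(1) and (3.2) in the same way. □

## 6. The conjecture of Grothendieck

In a letter to Barsotti [4, Appendix], Grothendieck conjectured that a given $p$-divisible group can be deformed to any polygon below its own. We say that $G_0$ is a *specialization* of $G$ if they are the closed and the generic fiber of a $p$-divisible group over an integral local scheme. We use the word in the same way for polarized objects.

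(6.1) THEOREM (Oort [18, (6.2), (6.3)]). (1) *Let $G_0$ be a $p$-divisible group with $a(G_0)\le1$, and let $\beta\succ\mathcal N(G_0)$. Then $G_0$ is a specialization of a $p$-divisible group with Newton polygon $\beta$.*

(2) *For symmetric $\beta$, the same holds for principally quasi-polarized $p$-divisible groups, and for principally polarized abelian varieties.*

*Proof.* Over $k$, restrict the universal family to $V_\beta$, respectively $W_\beta$, and apply (3.2), (3.6) or (3.7).

Over an arbitrary field $k_0$ of characteristic $p$, the deformation space over $k_0$ is still formally smooth, and its formation commutes with extension of the field (see [6, §4]). Take the generic point of the stratum over $k=\overline{k_0}$, and restrict the universal family over $k_0$ to the closure of its image. □

(6.2) *Remark.* The hypothesis $a\le1$ is that of [18]. It is removed in [8] and [19] by a separate argument, which deforms a group to one with $a\le1$ without changing its polygon. We have not reproved that step.
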